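\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spn}{span}
\newcommand{\head}[1]{\par\medskip{\bf #1}\ }

\begin{document}

\title[A gap in the dimensions of representations of $B_n$]
{A short proof that Braid Group $B_n$ has no irreducible representations of dimension $n+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Sysoeva's theorem that $n+1$ is not the dimension of an irreducible representation of $B_n$ when $n\geqslant 10$. The same proof excludes every dimension from $n+1$ to $2n-9$.
\end{abstract}

\maketitle

\section{Introduction}

Up to dimension $n$, the irreducible complex representations of the braid group $B_n$ are known. Formanek \cite{Formanek} determined those of dimension less than $n$, Sysoeva \cite{S} those of dimension $n$ for $n\geqslant 9$, and the remaining cases were settled in \cite{Lee} and \cite{FLSV}. For large $n$, the ones of dimension greater than $1$ come, up to a one-dimensional tensor factor, from the Burau representation or from the representation of Tong, Yang and Ma \cite{TYM}. These two families have corank $1$ and $2$ respectively, where the {\it corank} of $\rho$ is the rank of $\rho(\sigma_1)-I$.

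Beyond dimension $n$, Larsen and Rowell \cite{LR} found gaps in the dimensions of irreducible {\it unitary} representations; in particular, they excluded dimension $n+1$ for $n\geqslant 16$. Without unitarity, dimension $n+1$ was excluded for $n\geqslant 10$ by Sysoeva \cite{S2}. Hers is the only earlier proof that we know of. It uses the classifications of \cite{Formanek} and \cite{S} to reduce the problem to corank $3$, and then eliminates corank $3$ by a long case analysis of the {\it friendship graph}, which records how the images of the operators $\rho(\sigma_i)-I$ intersect.

Our purpose is to give a short proof of Sysoeva's theorem (Theorem 5.1). It needs neither friendship graphs nor any classification theorem: the only results on braids that we quote are two classical identities (Lemma 2.1). It also proves more. Dimension $n+k$, $k\geqslant 1$, is impossible for $n\geqslant k+9$, and corank $k\geqslant 3$ is impossible for $n\geqslant k+5$ (Theorem 5.2). This confirms Conjectures 1 and 2 of \cite{S0}.

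The step that removes the case analysis is Lemma 4.2. If the corank is small, then $\sigma_3,\dots,\sigma_{n-1}$ all act by the same operator on the image of $\rho(\sigma_1)-I$. It follows that the product $(\rho(\sigma_1)-I)(\rho(\sigma_3)-I)$ commutes with the whole group, and so it is zero. Once this product vanishes, one can write down $n$ vectors that span an invariant subspace.

We have not found Lemma 4.2 in the literature, although the analogous relation for Dehn twists is studied by Brevidelli \cite{Brevidelli}. The other steps build on earlier work. The strategy of reducing to small corank by restricting to $B_{n-2}$ is due to Formanek and Sysoeva \cite{Formanek, S, S2}, and our Theorem 3.3 is a variant, with a weaker bound on the corank, of the Reduction Theorem of \cite{S2}. The chain of intersections of eigenspaces in Lemma 3.1 is used in \cite{LR}, Section 3. Corollary 3.2 and Lemma 4.1 are known from \cite{Formanek} (see also \cite{LR}, Section 2), and we prove them again in a few lines. The two computations in Theorem 4.3 are adapted from \cite{S2}, Lemma 5.1.7, and \cite{S}, Theorem 3.8.

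Section 2 fixes the notation. Section 3 shows that small dimension leads to small corank, and section 4 shows that small corank forces the dimension to be at most $n$. In section 5 we put the two together.

\section{Notation and Preliminaries}

For $n\geqslant 3$, the group $B_n$ is generated by $\sigma_1,\dots,\sigma_{n-1}$, subject to
$$\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i\ \text{ for } |i-j|\geqslant 2.$$

\head{Lemma 2.1} (Chow \cite{Chow}). The element $\tau=\sigma_1\sigma_2\cdots\sigma_{n-1}$ satisfies $\tau\sigma_i\tau^{-1}=\sigma_{i+1}$ for $1\leqslant i\leqslant n-2$, and $\tau^n$ is central in $B_n$.
\medskip

Hence $B_n$ is generated by $\tau$ and $\sigma_1$, and the formula $\sigma_i=\tau^{i-1}\sigma_1\tau^{1-i}$ defines $\sigma_i$ for every $i\in\Z_n$. Call $i,j\in\Z_n$ {\bf distant} if $i-j\neq 0,\pm1$. Conjugating the relations that involve $\sigma_1$ by powers of $\tau$, we see that $\sigma_i$ and $\sigma_{i+1}$ satisfy the braid relation for all $i\in\Z_n$, and that $\sigma_i$ and $\sigma_j$ commute for distant $i,j$.

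Given a representation $\rho:B_n\to GL_r(\C)$, we write $V=\C^r$ and
$$T=\rho(\tau),\qquad C_i=\rho(\sigma_i)=I+A_i,\qquad W_i=\Img(A_i)\qquad (i\in\Z_n).$$
The {\bf corank} of $\rho$ is $\dim W_1$. Since the $\sigma_i$ are conjugate, a one-dimensional representation sends all of them to the same $y\in\C^*$; it is denoted by $\chi(y)$.

\head{Lemma 2.2.} For any representation $\rho$ of $B_n$:

(a) $TA_iT^{-1}=A_{i+1}$, and so $TW_i=W_{i+1}$ and $A_1T^i=T^iA_{1-i}$;

(b) $A_iA_j=A_jA_i$ for distant $i,j$;

(c) $(C_i+A_iA_j)A_i=(C_j+A_jA_i)A_j$ for $j=i\pm1$;

(d) if $\rho$ is {\it irreducible}, then $T^n$ is scalar, and $V$ is the only non-zero subspace invariant under both $T$ and $A_1$.

\begin{proof}
Parts (a) and (b) restate the relations above, and (c) is obtained by expanding $C_iC_jC_i=C_jC_iC_j$. Part (d) holds by Schur's lemma and because $\tau$ and $\sigma_1$ generate $B_n$.
\end{proof}

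\section{Reduction to Small Corank}

The following lemma gives both Formanek's lower bound on the dimension and the reduction that we need.

\head{Lemma 3.1.} Suppose that $n\geqslant 5$ and that $\rho$ is an {\it irreducible} representation of $B_n$ of dimension $r\geqslant 2$. Then at least one of these statements is true:

(a) $B_{n-2}$ has an irreducible representation of dimension $d$, where $2\leqslant d\leqslant r/2$;

(b) $n-3\leqslant\dim\Ker(C_1-yI)<r$ for some $y\in\C^*$.

\begin{proof}
No $C_i$ is scalar, since otherwise all of them would be, and $\rho$ would be reducible. So, if $\lambda$ is an eigenvalue of $C_{n-1}$, the kernel and the image of $C_{n-1}-\lambda I$ are both non-zero. They are invariant under $C_1,\dots,C_{n-3}$, that is, under $B_{n-2}$, and their dimensions add up to $r$. Thus one of them contains an irreducible representation of $B_{n-2}$ of dimension $d\leqslant r/2$. If $d\geqslant 2$, we have (a).

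Let $d=1$, so that this representation is some $\chi(y)$. Put
$$E_i=\Ker(C_i-yI),\qquad K_j=E_1\cap\dots\cap E_j.$$
Then
$$V\neq K_1\supseteq K_2\supseteq\dots\supseteq K_{n-3}\neq\{0\}.$$
Suppose that $K_j=K_{j+1}$ somewhere in this chain. Then $K_j$ is contained in $E_2\cap\dots\cap E_{j+1}=TK_j$, and comparing dimensions gives $K_j=TK_j$. Also, $A_1$ acts on $K_j$ as a scalar. This contradicts Lemma 2.2(d). So every inclusion in the chain is strict, and $\dim K_1\geqslant n-3$, which gives (b).
\end{proof}

\head{Corollary 3.2} (Formanek). If $B_n$, $n\geqslant 3$, has an {\it irreducible} representation of dimension $r\geqslant 2$, then $r\geqslant n-2$.

\begin{proof}
There is nothing to prove for $n\leqslant 4$. For $n\geqslant 5$ we use induction and Lemma 3.1. In case (a) we have $d\geqslant n-4$, so $r\geqslant 2d\geqslant d+2\geqslant n-2$. In case (b) we have $r>n-3$.
\end{proof}

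\head{Theorem 3.3.} Suppose that $\rho$ is an {\it irreducible} representation of $B_n$ of dimension $r$, where $2\leqslant r\leqslant 2n-9$. Then for some $y\in\C^*$ the corank of $\chi(y^{-1})\otimes\rho$ is at most $r-n+3$.

\begin{proof}
The bounds on $r$ give $n\geqslant 6$, so Lemma 3.1 applies. In case (a), Corollary 3.2 would give $r\geqslant 2d\geqslant 2(n-4)$, which is false. So (b) holds, and $y^{-1}C_1-I$ has rank at most $r-(n-3)$.
\end{proof}

\section{Irreducible Representations of Small Corank}

We first show that $A_iA_j=0$ for distant $i,j$ when the corank is at most $n-5$ (Lemma 4.2). We then use this relation to bound the dimension (Theorem 4.3).

\head{Lemma 4.1.} In any representation of $B_m$ of dimension at most $m-3$, irreducible or not, $C_1=C_2=\dots=C_{m-1}$.

\begin{proof}
This is clear in dimension at most $1$, so let $m\geqslant 5$. By Corollary 3.2, all composition factors are one-dimensional. So in a suitable basis the $C_i$ are upper triangular and have the same diagonal. Then $a=C_1C_4^{-1}$ and $b=C_2C_4^{-1}$ belong to the nilpotent group $G$ of upper unitriangular matrices. Since $C_4$ commutes with $C_1$ and $C_2$, we have $aba=bab$.

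Let $G=G_1\supseteq G_2\supseteq\cdots$ be the lower central series. If $a\equiv b$ modulo $G_k$, then the images of $a$ and $b$ in $G/G_{k+1}$ differ by a central element. They therefore commute, and $aba=bab$ shows that they are equal. By induction on $k$ we get $a=b$. Thus $C_1=C_2$, and conjugation by $T$ gives the other equalities.
\end{proof}

\head{Lemma 4.2.} Suppose that $\rho$ is an {\it irreducible} representation of $B_n$ of dimension $r\geqslant 2$ and corank at most $n-5$. Then $A_iA_j=0$ for all distant $i,j\in\Z_n$.

\begin{proof}
Since $A_1\neq 0$, we have $n\geqslant 6$. The operators $C_3,\dots,C_{n-1}$ commute with $A_1$, so they define a representation of $B_{n-2}$ on $W_1$. Its dimension is at most $(n-2)-3$. By Lemma 4.1 these operators agree on $W_1$, that is,
$$A_3A_1=A_4A_1=\dots=A_{n-1}A_1.$$
Call this operator $P$. Conjugating by $T^{i-1}$, we obtain
\begin{equation}\label{eq:P}
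A_iA_j=A_jA_i=T^{i-1}PT^{1-i}\quad\text{for every $j$ distant from $i$.}
\end{equation}
The right-hand side does not depend on $j$. As both $1$ and $2$ are distant from $4$, it follows that
$$P=A_4A_1=A_4A_2=T(A_3A_1)T^{-1}=TPT^{-1}.$$
So $P$ commutes with $T$. It also commutes with $A_1$, and hence $\Img(P)$ is invariant under $T$ and $A_1$. But $\dim\Img(P)\leqslant n-5<r$ by Corollary 3.2. By Lemma 2.2(d), $P=0$, and \eqref{eq:P} finishes the proof.
\end{proof}

\head{Theorem 4.3.} Suppose that $\rho$ is an {\it irreducible} representation of $B_n$ of dimension $r\geqslant 2$ and corank at most $n-5$. Then $r\leqslant n$, and the corank is at most $2$.

\begin{proof}
It is enough to find a vector $x\neq 0$ such that
\begin{equation}\label{eq:goal}
A_1T^ix\in\spn\{x,Tx\}\quad\text{for } i=0,1,\dots,n-1.
\end{equation}
Indeed, $\spn\{x,Tx,\dots,T^{n-1}x\}$ is then invariant under $A_1$, and it is invariant under $T$ because $T^n$ is scalar. So it equals $V$. This gives $r\leqslant n$ and $W_1\subseteq\spn\{x,Tx\}$.

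We will use two facts. First, by Lemma 4.2, $A_j$ vanishes on $W_i$ for distant $i,j$. Second, by Lemma 2.2(c),
\begin{equation}\label{eq:braid}
C_1w+A_1A_jw\in W_1\cap W_j\quad\text{for } w\in W_1 \text{ and } j=0,2.
\end{equation}

\head{Case I: $W_0\cap W_1\neq\{0\}$.}
Since $A_2$ vanishes on $W_0$, \eqref{eq:braid} shows that $C_1$ maps $W_0\cap W_1$ into $W_1\cap W_2$. Since $A_0$ vanishes on $W_2$, it also shows that $C_1$ maps $W_1\cap W_2$ into $W_0\cap W_1$. So we can choose an eigenvector $x\in W_0\cap W_1$ of $C_1^2$.

Each of $2,\dots,n-1$ is distant from $0$ or from $1$. Thus $A_jx=0$ for $2\leqslant j\leqslant n-1$, and $Tx=C_1C_2\cdots C_{n-1}x=C_1x$. Therefore
\begin{align*}
A_1x&=Tx-x,\\
A_1Tx&=C_1^2x-Tx,\\
A_1T^ix&=T^iA_{n+1-i}\,x=0\quad\text{for } 2\leqslant i\leqslant n-1.
\end{align*}
As $C_1^2x$ is a multiple of $x$, this proves \eqref{eq:goal}.

\head{Case II: $W_0\cap W_1=\{0\}$.}
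Applying $T$, we get $W_1\cap W_2=\{0\}$. The subspace $W_1$ is non-zero and invariant under $C_1$, so we can choose $0\neq x\in W_1$ with $C_1x=\lambda x$. By \eqref{eq:braid}, $C_1x+A_1A_2x=0$. Since $A_jx=0$ for $3\leqslant j\leqslant n-1$, we have
$$Tx=C_1C_2x=C_1x+A_1A_2x+A_2x=A_2x.$$
Therefore
\begin{align*}
A_1x&=(\lambda-1)x,\\
A_1Tx&=A_1A_2x=-\lambda x,\\
A_1T^ix&=T^iA_{n+1-i}\,x=0\quad\text{for } 2\leqslant i\leqslant n-2,\\
A_1T^{n-1}x&=T^{n-1}A_2x=T^nx.
\end{align*}
As $T^n$ is scalar, \eqref{eq:goal} holds in this case too.
\end{proof}

\section{The Main Results}

\head{Theorem 5.1.} If $n+1\leqslant r\leqslant 2n-9$, then $B_n$ has no irreducible complex representation of dimension $r$. In particular, for $n\geqslant 10$ it has none of dimension $n+1$.

\begin{proof}
Suppose that $\rho$ is such a representation. By Theorem 3.3, some $\chi(y^{-1})\otimes\rho$ has corank at most $r-n+3\leqslant n-6$. This representation is again irreducible of dimension $r$, so Theorem 4.3 gives $r\leqslant n$, a contradiction. Finally, $n+1\leqslant 2n-9$ whenever $n\geqslant 10$.
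\end{proof}

We also recover Theorem 6.2 of \cite{S2}, which is the case $k=3$, $n\geqslant 10$ of the next statement.

\head{Theorem 5.2.} If $3\leqslant k\leqslant n-5$, then $B_n$ has no irreducible complex representation of corank $k$.

\begin{proof}
Such a representation would have dimension at least $3$, and Theorem 4.3 would give $k\leqslant 2$.
\end{proof}

\head{Remark.} The only property of $\C$ used above is that it is algebraically closed. Both theorems therefore hold over every algebraically closed field, of any characteristic.

\begin{thebibliography}{99}

\bibitem{Brevidelli} T. Brevidelli, {\it On the kernels of mapping class group representations of dimension at most $g(g-1)$}, preprint (2026), arXiv:2612.01997.

\bibitem{Chow} W.-L. Chow, {\it On the algebraical braid group}, Ann. of Math. {\bf 49} (1948), 654--658.

\bibitem{Formanek} E. Formanek, {\it Braid group representations of low degree}, Proc. London Math. Soc. {\bf 73} (1996), 279--322.

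\bibitem{FLSV} E. Formanek, W. Lee, I. Sysoeva, M. Vazirani, {\it The irreducible complex representations of the braid group on $n$ strings of degree $\leqslant n$}, J. Algebra Appl. {\bf 2} (2003), 317--333.

\bibitem{LR} M. Larsen, E. Rowell, {\it Unitary braid representations with finite image}, Algebr. Geom. Topol. {\bf 8} (2008), 2063--2079.

\bibitem{Lee} W. Lee, {\it Representations of the braid group $B_4$}, J. Korean Math. Soc. {\bf 34} (1997), 673--693.

\bibitem{S0} I. Sysoeva, {\it Irreducible representations of braid groups of corank two}, preprint (2000), arXiv:math/0003047.

\bibitem{S} I. Sysoeva, {\it Dimension $n$ representations of the braid group on $n$ strings}, J. Algebra {\bf 243} (2001), 518--538.

\bibitem{S2} I. Sysoeva, {\it Irreducible representations of braid group $B_n$ of dimension $n+1$}, J. Group Theory {\bf 24} (2021); arXiv:2005.03105.

\bibitem{TYM} D.-M. Tong, S.-D. Yang, Z.-Q. Ma, {\it A new class of representations of braid groups}, Comm. Theoret. Phys. {\bf 26} (1996), 483--486.

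\end{thebibliography}

\end{document}
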